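\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Qu}[Thm]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
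\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Conway groupoids, 2-transitive groups and trilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each pair of points of a supersimple $2-(n,4,\lambda)$ design determines an involution, called an elementary move. Suitable products of moves form the Conway groupoid of the design, the prototype being $M_{13}$. Gill, Gillespie, Praeger and Semeraro classified certain Conway groupoids that are groups, under two combinatorial hypotheses. We remove both. Whenever $n>2\lambda+2$ or the hole-stabilizer is transitive, we prove that the moves generate the alternating or symmetric group, unless the design comes from quadratic, symplectic or trilinear forms over $\F_2$. This yields the complete list of Conway groupoids that are groups in these cases. In the remaining case, every non-abelian finite simple group occurs as a composition factor. For arbitrary Conway groupoids with $n\geq(2+\varepsilon)\lambda$ and $n$ large, we show that a primitive hole-stabilizer is alternating, symmetric, or an affine or classical group acting naturally over a field of bounded order.
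\end{abstract}

\maketitle

\section{Introduction}

Conway \cite{Co} obtained the Mathieu group $M_{12}$, and the larger set of permutations $M_{13}$, by sliding counters around the projective plane $\mathbb{P}_3$ of order $3$. His rules make sense on any supersimple design with lines of size four \cite{GGNS}, and there is a programme to classify the sets of permutations that result \cite{GGS,GGPS,survey,GR}. Our main purpose is to determine those that are groups.

Let $\De=(\Omega,\B)$ be a $2-(n,4,\lambda)$ design, with $\lambda\geq1$, that is \emph{supersimple}: no three points lie in two lines. This forces $n\geq2\lambda+2$, with equality precisely for Steiner quadruple systems. If the lines through distinct points $a,b$ are $\{a,b,a_i,b_i\}$, then the \emph{elementary move} $[a,b]$ is the involution
\[
[a,b]:=(a,b)\prod_{i=1}^{\lambda}(a_i,b_i).
\]
Put $[a,a]:=1$ and $[a_0,a_1,\dots,a_k]:=[a_0,a_1][a_1,a_2]\cdots[a_{k-1},a_k]$, and fix a point $\infty$. The products with $a_0=\infty$ form the \emph{Conway groupoid} $\L_\infty(\De)$. Those with $a_0=a_k=\infty$ form the \emph{hole-stabilizer} $\pi_\infty(\De)$, a permutation group on $\Omega\setminus\{\infty\}$. We also consider
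\[
G(\De):=\langle\,[a,b]\mid a,b\in\Omega\,\rangle .
\]
If $\L_\infty(\De)$ is a group, then it equals $G(\De)$.

Gill, Gillespie, Praeger and Semeraro \cite{GGPS} proved that if $n>2\lambda+2$ and $\L_\infty(\De)$ is a group, then it is primitive. They identified the group when the collinear triples form a regular two-graph and, in addition,
\begin{equation}\label{e:sd}
\text{the symmetric difference of two lines with two common points is a line.}\tag{$\triangle$}
\end{equation}
Our first result needs neither hypothesis, and does not assume that $\L_\infty(\De)$ is a group.

\begin{thma}
Let $\De$ be a supersimple $2-(n,4,\lambda)$ design such that $n>2\lambda+2$ or $\pi_\infty(\De)$ is transitive. Then $G:=G(\De)$ is $2$-transitive, and one of the following holds, where $m\geq2$:
\begin{itemize}
\item[(a)] $G=\Alt(n)$ with $\lambda$ odd, or $G=\Sym(n)$ with $\lambda$ even;
\item[(b)] $n=2^{m-1}(2^m\pm1)$ and $G\cong\Sp_{2m}(2)$;
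\item[(c)] $n=2^{2m}$ and $G\cong2^{2m}.\Sp_{2m}(2)$ or $\AGL_{2m}(2)$.
\end{itemize}
\end{thma}

Cases (b) and (c) are realized by the following designs. In both examples $V=\F_2^{2m}$, with $m\geq2$, and $\varphi$ is a non-degenerate alternating form on $V$.

\begin{Ex}\label{ex:quad}
The points of $\De^\pm$ are the quadratic forms of type $\pm$ that polarize to $\varphi$, and the lines are the $4$-subsets with sum zero. (For $\De^-$ we require $m\geq3$.) Here $\L_\infty(\De^\pm)=\Sp_{2m}(2)$ and $\pi_\infty(\De^\pm)={\rm O}^\pm_{2m}(2)$; see \cite[Theorem B]{GGS}, and \cite{GGNS} for $m=2$.
\end{Ex}

\begin{Ex}\label{ex:tri}
Let $f$ be an alternating trilinear form on $V$ such that
\[
\varphi_a(u,v):=\varphi(u,v)+f(a,u,v)
\]
is non-degenerate for every $a\in V$. The points of $\De(\varphi,f)$ are the vectors of $V$, and the lines are the affine planes $a+\langle u,v\rangle$ with $\varphi_a(u,v)=0$. This condition depends only on the plane, and we obtain a supersimple $2-(2^{2m},4,2^{2m-2}-1)$ design.

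The design $\De(\varphi,0)$ appears in \cite{GGNS,GGS}, where its Conway groupoid is shown to be $2^{2m}.\Sp_{2m}(2)$. If $f\neq0$, then the Conway groupoid is $\AGL_{2m}(2)$, by Proposition~\ref{p:agl}. Such forms exist for all $m\geq3$: if $\varphi$ has Gram matrix $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$ and $f$ involves only the first $m$ coordinates, then each $\varphi_a$ has Gram matrix $\left(\begin{smallmatrix}*&I\\I&0\end{smallmatrix}\right)$.
\end{Ex}

Our second result says that there are no other examples.

\begin{thmb}
Let $\De$ be as in Theorem A.
\begin{itemize}
\item[(a)] $G(\De)$ fails to contain $\Alt(n)$ if and only if $\De$ is isomorphic to a design in Example~\ref{ex:quad} or~\ref{ex:tri}.
\item[(b)] $\L_\infty(\De)$ is a group if and only if $\De$ is such a design or $\pi_\infty(\De)\geq\Alt(n-1)$. In that case $\pi_\infty(\De)$ is one of the primitive groups $\Alt(n-1)$, $\Sym(n-1)$, ${\rm O}^\pm_{2m}(2)$, $\Sp_{2m}(2)$ and $\GL_{2m}(2)$.
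\end{itemize}
\end{thmb}

The only designs not covered are Steiner quadruple systems with intransitive hole-stabilizer. No comparable list exists for these: every non-abelian finite simple group is a composition factor of a Conway groupoid that is a group (Proposition~\ref{p:wild}).

The proofs start from an identity for a product of three moves at a common point (Lemma~\ref{l:chain}). When $n>2\lambda+2$, it implies that $G(\De)$ is $2$-transitive, and it restricts the linear spaces and two-graphs that $G(\De)$ can preserve. The Classification of Finite Simple Groups enters Theorems A and B only through the list of $2$-transitive groups.

Our last result applies whether or not $\L_\infty(\De)$ is a group. Call a primitive group \emph{linear over $\F_q$} if it is a subgroup of $\AGL_d(q)$ acting on vectors, or an almost simple classical group acting on an orbit of $1$-spaces of its natural module $\F_q^d$, or a group with socle $\Sp_d(q)$, $q$ even, acting on quadratic forms of one type.

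\begin{thmc}
For each $\varepsilon>0$ there is a constant $c$ with the following property. Let $\De$ be a supersimple $2-(n,4,\lambda)$ design with $n>c$ and $n\geq(2+\varepsilon)\lambda$. If $\pi_\infty(\De)$ is primitive, then it contains $\Alt(n-1)$ or is linear over a field of order at most $c$.
\end{thmc}

\subsection{Context and open problems}

A Conway groupoid is \emph{exotic} if it is not a group and its hole-stabilizer is primitive. It is conjectured in \cite[Conjecture 1]{GGS}, and asked again in \cite{GGPS}, whether $M_{13}$ is the only one. \emph{We do not settle this conjecture.} Theorem B shows that it is equivalent to an explicit classification: the only designs with a primitive hole-stabilizer not containing $\Alt(n-1)$ should be $\mathbb{P}_3$ and those of Examples~\ref{ex:quad} and~\ref{ex:tri}. A stronger form suggested in \cite{GGS}, in which the moves must also be automorphisms of the design, is false, since $\AGL_{2m}(2)$ is $3$-transitive.

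The conjecture holds for $\lambda\leq2$ \cite{GGNS} and for $n>9\lambda^2-12\lambda+5$ \cite{GGS}. For $n>18\lambda-17$, Gill and Ram\'irez \cite{GR} reduced it to actions of alternating and symmetric groups on subsets. These results use elements of small support. Theorem C reaches designs in which each move displaces nearly all points, and its proof is of a different kind. It leaves the following questions.

\begin{Qu}
Is there an exotic Conway groupoid whose hole-stabilizer is linear? Are there infinitely many exotic Conway groupoids with $n/\lambda\to2$?
\end{Qu}

For Steiner quadruple systems, our argument uses only the $2$-transitivity of $G(\De)$.

\begin{Qu}
If $n=2\lambda+2$ and $G(\De)$ is primitive, must it contain $\Alt(n)$?
\end{Qu}

\subsection{Structure of the paper}
We collect the results that we quote in \S\ref{s:back}. The three-move identity and its consequences are in \S\ref{s:moves}, and \S\ref{s:tri} treats Example~\ref{ex:tri}. Theorems A and B are proved in \S\ref{s:AB}, and Theorem C in \S\ref{s:C}.

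\section{Background}\label{s:back}

\subsection{Moves and groupoids}
Throughout, $\De=(\Omega,\B)$ is a supersimple $2-(n,4,\lambda)$ design, $G=G(\De)$, and permutations act on the right. Counting lines gives
\begin{equation}\label{e:div}
3\mid\lambda(n-1)\qquad\text{and}\qquad12\mid\lambda n(n-1).
\end{equation}
A $3$-subset of $\Omega$ is \emph{collinear} if it lies in a line, and \emph{free} otherwise. For $a\neq b$, let $N(a,b)$ be the set of $c$ such that $\{a,b,c\}$ is a free triple. This is the set of fixed points of $[a,b]$, and its size is
\[
\mu:=n-2\lambda-2.
\]
If $\{a,b,c,d\}$ is a line, then $[a,b]$ and $[a,c]$ induce a Klein four-group on it, and
\begin{equation}\label{e:sym}
c^{[a,b]}=b^{[a,c]}=a^{[b,c]}=d.
\end{equation}
By \cite[\S2.2]{GGPS}, the hole-stabilizers at different points are conjugate, $|\L_\infty(\De)|=n|\pi_\infty(\De)|$, and $\L_\infty(\De)=G$ whenever $\L_\infty(\De)$ is a group.

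\subsection{Two-graphs}
We regard a \emph{two-graph} as a function $s$ from the $3$-subsets of $\Omega$ to $\F_2$ that sums to zero over the four triples in any $4$-subset. It is \emph{regular} if all pairs lie in equally many triples with $s=1$, and \emph{non-trivial} if $s$ is not constant. Let $\Gamma_a$ be the graph on $\Omega\setminus\{a\}$ in which $x,y$ are adjacent when $s(a,x,y)=0$.

\begin{Lem}[{\cite[\S9.3 and \S10.3]{BH}}]\label{l:srg}
For a non-trivial regular two-graph, $\Gamma_a$ is strongly regular, and both it and its complement are connected. Consequently the non-neighbours of any vertex induce a connected subgraph, and distinct vertices have distinct sets of non-neighbours.
\end{Lem}

\begin{Thm}[{\cite[Theorem C]{GGPS}}]\label{t:ggps}
If $n>2\lambda+2$, the collinear triples form a regular two-graph and \eqref{e:sd} holds, then $\De$ is isomorphic to $\De^\pm$ or $\De(\varphi,0)$.
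\end{Thm}

In $\De^\pm$, the indicator function of the free triples is a non-trivial regular two-graph. Moreover, if $\{a,c,c',c''\}$ is a line, then every other point is adjacent in $\Gamma_a$ to one or three of $c,c',c''$ \cite[\S2.3 and \S6]{GGPS}.

\subsection{2-transitive groups}
A $2$-transitive group of degree $n$ that does not contain $\Alt(n)$ either lies in $\AGL_d(p)$, where $n=p^d$ and $p$ is prime, or appears in Table~\ref{tab}. For this list, and the standard properties of the groups in it, see \cite[Chapters 6 and 7]{DM} and \cite{atlas}.

\begin{table}[ht]
\begin{tabular}{l|l|l}
Socle & $n$ & Fixed points of an involution\\ \hline
$\PSL_2(q)$ & $q+1$ & at most $2$ if in $\PGL_2(q)$; otherwise $\sqrt q+1$\\
$\PSL_d(q)$, $d\geq3$ & $(q^d-1)/(q-1)$ & \\
$\Alt(7)<\PSL_4(2)$ & $15$ & \\
$\PSU_3(q)$ & $q^3+1$ & $1$ if in the socle and $q$ is even; otherwise $q+1$\\
${\rm Sz}(q)$ & $q^2+1$ & $1$\\
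${}^2G_2(q)'$ & $q^3+1$ & $q+1$\\
$\Sp_{2m}(2)$, $m\geq3$ & $2^{m-1}(2^m\pm1)$ & \\
${\rm HS}$ & $176$ & $12$, $16$\\
${\rm Co}_3$ & $276$ & $12$, $36$\\
$\PSL_2(11)$, $M_{11}$ & $11$ & $3$\\
$M_{11}$, $M_{12}$ & $12$ & $0$, $4$\\
$M_{22}$ & $22$ & $0$, $6$, $8$\\
$M_{23}$ & $23$ & $7$\\
$M_{24}$ & $24$ & $0$, $8$
\end{tabular}
\medskip
\caption{Almost simple $2$-transitive groups. Blank entries are not needed.}\label{tab}
\end{table}

An involution in ${\rm P\Gamma L}_d(q)\setminus\PGL_d(q)$ fixes a Baer subgeometry pointwise. The unitary and Ree groups preserve a $2-(q^3+1,q+1,1)$ design. The groups $\Sp_{2m}(2)$, ${\rm HS}$, ${\rm Co}_3$ and ${\rm P\Sigma L}_2(9)$ preserve non-trivial regular two-graphs \cite{Taylor}. We also use the following consequence of McLaughlin's classification.

\begin{Thm}[\cite{McL}]\label{t:mcl}
A proper irreducible subgroup of $\GL_d(2)$ that is generated by transvections preserves a non-degenerate alternating form.
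\end{Thm}

\section{Properties of elementary moves}\label{s:moves}

In this section we assume that $n>2\lambda+2$, so that every pair lies in a free triple.

\begin{Lem}\label{l:chain}
Let $\{a,b,c\}$ be free, let $x\notin\{a\}\cup N(a,b)\cup N(a,c)$, and put $y=x^{[a,b]}$. Then $[a,b][a,x][a,c]$ maps $(y,c,x)$ to $(c,x,b)$.
\end{Lem}

\begin{proof}
Note that $x\neq b,c$. With $z=x^{[a,c]}$, both $\{a,b,x,y\}$ and $\{a,c,x,z\}$ are lines. The three moves act in turn as
\[
(y,c,x)\mapsto(x,c,y)\mapsto(a,z,b)\mapsto(c,x,b).\qedhere
\]
\end{proof}

\begin{Prop}\label{p:2trans}
$G$ is $2$-transitive.
\end{Prop}

\begin{proof}
Since $[a,b]$ interchanges $a$ and $b$, the group $G$ is transitive, and it suffices to prove transitivity on unordered pairs. If this fails, there is a $G$-invariant colouring of the pairs in red and blue, with valencies $k$ and $l$ respectively, where $1\leq k\leq l$. The moves within a free triple induce $\Sym(3)$ on it, so free triples are monochromatic.

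For $b\neq c$, let $p(b,c)$ be the number of points $x\neq b,c$ such that $bx$ has the colour of $bc$ and $cx$ does not. Choose $a\in N(b,c)$ and consider such an $x$. As free triples are monochromatic, $x\notin\{a\}\cup N(a,c)$. If also $x\notin N(a,b)$, then $cx$ and $xb$ have the same colour by Lemma~\ref{l:chain}, which is false. So $x\in N(a,b)\setminus\{c\}$, and
\[
p(b,c)\leq\mu-1.
\]
If $bc$ is red, then $c$, the points of $N(b,c)$ and the points counted by $p(b,c)$ are distinct red neighbours of $b$. In this case, therefore, $p(b,c)\leq k-1-\mu$.

Both $nkl$ and the sum of $p(b,c)$ over ordered pairs equal twice the number of triangles that are not monochromatic. Hence
\[
nkl\leq nk(k-1-\mu)+nl(\mu-1)\leq nl(k-2),
\]
a contradiction.
\end{proof}

\begin{Prop}\label{p:linear}
Suppose that $G$ preserves a $2-(n,k,1)$ design on $\Omega$, with $k\geq3$. Then every free triple lies in a block of that design.
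\end{Prop}

\begin{proof}
Let $\{a,b,c\}$ be free, and suppose that the block $\ell$ through $b,c$ does not contain $a$. Then neither $[a,b]$ nor $[a,c]$ preserves $\ell$. Take a third point $x\in\ell$. As $[a,b]$ fixes $c$ it cannot fix $x$, and likewise $[a,c]$ cannot fix $x$. By Lemma~\ref{l:chain}, the points $y,c,x$ lie in a block, so $y\in\ell$. But $[a,b]$ interchanges $x$ and $y$, and so preserves $\ell$, a contradiction.
\end{proof}

\begin{Prop}\label{p:twograph}
If $G$ preserves a non-trivial regular two-graph, then $\De$ is isomorphic to $\De^\pm$ or $\De(\varphi,0)$.
\end{Prop}

\begin{proof}
Call the two-graph $s$. Replacing $s$ by $s+1$ if necessary, we may assume that $s=1$ on some free triple. Call a pair \emph{good} if it lies in such a triple. Let $S(a,b)=\{x\mid s(a,b,x)=1\}$, the set of non-neighbours of $b$ in $\Gamma_a$.

For distinct $c,x\in N(a,b)$, applying $[a,b]$ gives $s(a,c,x)=s(b,c,x)$, and hence $s(a,b,c)=s(a,b,x)$. Thus $N(a,b)\subseteq S(a,b)$ whenever $\{a,b\}$ is good. Suppose that this inclusion is proper. By Lemma~\ref{l:srg}, there are $c\in N(a,b)$ and $x\in S(a,b)\setminus N(a,b)$ with $s(a,c,x)=0$. The pair $\{a,c\}$ is good, so $x\notin N(a,c)$. Lemma~\ref{l:chain} now gives $s(y,c,x)=s(c,x,b)$, and therefore
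\[
s(b,x,y)=s(b,c,y).
\]
The left side equals $s(a,b,x)=1$, since the four triples in a line are in one $G$-orbit. Applying $[a,b]$, we see that the right side equals $s(a,c,x)=0$. This contradiction shows that $N(a,b)=S(a,b)$ for good pairs.

It follows that if $\{a,b\}$ is good and $s(a,b,c)=1$, then $\{a,c\}$ is good. As the complement of $\Gamma_a$ is connected, all pairs containing $a$ are good, and hence all pairs are. So the collinear triples are exactly those with $s=0$, and they form a regular two-graph.

By Theorem~\ref{t:ggps}, it remains to prove \eqref{e:sd}. Let $\{a,b,c,d\}$ be a line and $x\in N(a,b)$. Applying $[a,b]$ gives $s(a,d,x)=s(b,c,x)$, so
\[
s(c,d,x)=s(a,c,x)+s(a,d,x)=s(a,c,x)+s(b,c,x)=s(a,b,x)=1.
\]
Thus $N(c,d)=N(a,b)$. Let $\{a,b,u,v\}$ be another line. Then $u\notin N(c,d)$, so there is a line $\{c,d,u,v'\}$, and
\[
N(u,v)=N(a,b)=N(c,d)=N(u,v').
\]
Lemma~\ref{l:srg}, applied to $\Gamma_u$, gives $v=v'$.
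\end{proof}

\begin{Lem}\label{l:one}
It is not the case that every involution in $G$ fixes exactly one point.
\end{Lem}

\begin{proof}
Suppose otherwise, so that $\mu=1$. For a collinear triple $\{a,b,c\}$, the dihedral group $\langle[a,b],[a,c]\rangle$ has a Klein four-group as a quotient, so it has a central involution. The unique fixed point $e$ of this involution is fixed by both moves. Then $b,c\in N(a,e)$, contradicting $\mu=1$.
\end{proof}

\section{Designs from trilinear forms}\label{s:tri}

\begin{Prop}\label{p:affine}
If $n>2\lambda+2$ and $G\leq\AGL_d(2)$, where $n=2^d$, then $\De$ is one of the designs $\De(\varphi,f)$.
\end{Prop}

\begin{proof}
Identify $\Omega$ with $\F_2^d$. Let $\nu(a,b,c)\in\F_2$ be $1$ if $\{a,b,c\}$ is a free triple, and $0$ otherwise (in particular, when two arguments agree). Write $x^{[0,b]}=x+b+B_b(x)$ with $B_b$ linear. Then $B_0=0$ and $B_b(b)=0$. For $b\neq0$ we have $N(0,b)=\{x\mid B_b(x)=b\}$, so $\mu=n/2^r$, where $r\geq1$ is the rank of $B_b$. Together with \eqref{e:sym}, this description of $N(0,b)$ gives
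\begin{equation}\label{e:B}
B_b(x)+B_x(b)=\nu(0,b,x)(b+x)\qquad\text{for all }b,x.
\end{equation}

Take a free triple $\{0,b_1,b_2\}$ and put $b_3=b_1+b_2$. Then $B_{b_i}(b_3)=b_i$ for $i=1,2$, so $\{0,b_i,b_j\}$ is free whenever $i\neq j$. Consider the linear map $L=B_{b_1}+B_{b_2}+B_{b_3}$. By \eqref{e:B} and the linearity of $B_x$,
\[
L(x)=\sum_{i=1}^3\nu(0,b_i,x)(b_i+x).
\]
In particular $L$ fixes $b_1$ and $b_2$, so at least $3n/4$ vectors lie outside its kernel. All of these lie in $\bigcup_iN(0,b_i)$, which has at most $3\mu-3$ elements. Hence $\mu>n/4$ and $r=1$.

Thus $B_b(x)=\nu(0,b,x)b$ for all $b$, and $\nu(0,b,x)$ is linear in $x$. The choice of origin was arbitrary, so
\[
x^{[a,b]}=x+(1+\nu(a,b,x))(a+b),
\]
and the symmetric function $\nu$ is affine in each variable. Therefore $\varphi(b,c):=\nu(0,b,c)$ is an alternating bilinear form. The function
\[
f(a,b,c):=\nu(a,b,c)+\varphi(a,b)+\varphi(a,c)+\varphi(b,c)
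\]
is affine in each variable, and vanishes when an argument is zero or two arguments agree. So it is an alternating trilinear form. Finally $\nu(a,a+u,a+v)=\varphi_a(u,v)$, and this form is non-degenerate because every pair lies in a free triple. Hence $d=2m$, where $m\geq2$ since $\lambda\geq1$, and $\De=\De(\varphi,f)$.
\end{proof}

\begin{Prop}\label{p:agl}
If $\De=\De(\varphi,f)$ with $f\neq0$, then $\pi_\infty(\De)\cong\GL_{2m}(2)$ and $\L_\infty(\De)=\AGL_{2m}(2)$.
\end{Prop}

\begin{proof}
The move $[a,a+u]$ is affine, with linear part $x\mapsto x+\varphi_a(u,x)u$. Choose $u,v$ with $f(u,v,\cdot)\neq0$, and then choose $a$ with $\varphi_a(u,v)=1$. Identify $H=\pi_a(\De)$ with its group of linear parts. By comparing orders, it is enough to show that $H=\GL(V)$.

If $\{a,b,c\}$ is free, then $[a,b,c,a]$ interchanges $b$ and $c$. So $H$ can interchange any $x,y$ with $\varphi_a(x,y)=1$, and it is transitive on non-zero vectors.

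Let $g=[a,a+u,a+v,a]$. It interchanges $u$ and $v$, and the image of $g-1$ lies in $W=\langle u,v\rangle$. There is a vector $w$, perpendicular to $W$ with respect to $\varphi_a$, such that $f(u,v,w)=1$. Since $\varphi_{a+u}(u+v,w)=1$, the three linear parts act as
\[
w\mapsto w\mapsto w+u+v\mapsto w+u.
\]
So $g-1$ has image $W$, and its kernel meets $W$ in $\langle u+v\rangle$. In particular $g^2=1+(g-1)^2$ is a transvection. Also $g$ preserves no non-degenerate alternating form: otherwise $\ker(g-1)=W^\perp$, and the alternating form on the $2$-space $W$ would have a $1$-dimensional radical.

Let $K\trianglelefteq H$ be generated by the transvections in $H$. Every non-zero vector is the centre of one of them. By Clifford's theorem $K$ is completely reducible. A transvection that preserves both summands of a direct sum has its centre in one of them, so $K$ is irreducible. If $K\neq\GL(V)$, then by Theorem~\ref{t:mcl} it lies in a symplectic group. It contains all the transvections of that group, and so equals it. Then $H$ preserves the unique non-zero $K$-invariant alternating form, which is impossible since $g\in H$.
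\end{proof}

\section{Proof of Theorems A and B}\label{s:AB}

In \S\S\ref{ss:aff}--\ref{ss:sqs} we assume the hypothesis of Theorem A, and that $G$ does not contain $\Alt(n)$. The group $G$ is $2$-transitive, either by Proposition~\ref{p:2trans} or because $\pi_\infty(\De)\leq G$ is transitive. We must show that $\De$ is as in Example~\ref{ex:quad} or~\ref{ex:tri}. In the first two subsections, $n>2\lambda+2$.

\subsection{Affine case}\label{ss:aff}
Suppose that $G\leq\AGL_d(p)$. If $p=2$, then Proposition~\ref{p:affine} applies, so let $p$ be odd. By Proposition~\ref{p:linear}, the fixed points of $[a,b]$ form a non-empty proper affine subspace of the affine line through $a$ and $b$. Hence $[a,b]$ has a unique fixed point, and it is the map $x\mapsto a+b-x$. For a collinear triple, \eqref{e:sym} gives $a+b-c=a+c-b$, so that $b=c$, a contradiction.

\subsection{Almost simple case}
We go through Table~\ref{tab}. The groups $\Sp_{2m}(2)$, ${\rm HS}$ and ${\rm Co}_3$ are covered by Proposition~\ref{p:twograph}.

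\begin{Lem}
The socle of $G$ is not $\PSL_d(q)$ with $d\geq3$, $\Alt(7)$, $\PSU_3(q)$, ${\rm Sz}(q)$ or ${}^2G_2(q)'$.
\end{Lem}

\begin{proof}
In the first two cases, Proposition~\ref{p:linear} shows that the fixed points of a move form a non-empty proper subset of a projective line. So the move is not a Baer involution. Having a fixed point, it is induced by a linear map $t$ with $t^2=1$. If $q$ is odd, the eigenvectors of $t$ span the space. If $q$ is even, then $\dim\ker(t-1)\geq2$, and a whole line is fixed pointwise. Both are impossible.

In the unitary and Ree cases, Proposition~\ref{p:linear} gives $\mu\leq q-1$. This leaves only $G=\PSU_3(q)$ with $q$ even. That group and the Suzuki groups are excluded by Lemma~\ref{l:one}.
\end{proof}

\begin{Lem}
If $G\leq{\rm P\Gamma L}_2(q)$ and $n=q+1$, then $q=9$ and $\De\cong\De^+$.
\end{Lem}

\begin{proof}
Suppose first that $\mu\leq2$, so that $G\leq\PGL_2(q)$. By Lemma~\ref{l:one}, $q$ is odd, and so $\mu=2$. If $\{a,b,c,d\}$ is a line, then $[a,b]$ and $[c,d]$ agree on four points and are equal. Fix a point $e$. There are $(n-1)\mu/2=q$ pairs $\{a,b\}$ with $e\in N(a,b)$. Grouped according to the value of $[a,b]$, they fall into classes of size $\lambda+1=(q-1)/2$. Hence $q=3$ and $\lambda=0$, a contradiction.

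So $q=r^2$, $\mu=r+1$, and all moves are Baer involutions. Identify $\Omega$ with $\F_q\cup\{\infty\}$. For each $b\in\F_q$ there is $k_b\in\F_r^*$ such that
\[
[\infty,b]:\ x\mapsto b+\frac{k_b}{(x-b)^r}.
\]
For distinct $b,c\in\F_q$, it follows, using \eqref{e:sym} in the second case, that
\begin{equation}\label{e:norm}
(c-b)^{r+1}=\begin{cases}k_b=k_c&\text{if $\{\infty,b,c\}$ is free,}\\ k_b+k_c&\text{otherwise.}\end{cases}
\end{equation}
Each non-empty level set of $k$ has at least $\mu+1=r+2$ points. If some $b$ lay outside such a set, then $(c-b)^{r+1}$ would be constant as $c$ ranged over it, and the set would have at most $r+1$ points. So $k$ is constant. By \eqref{e:norm}, the norm $\F_q^*\to\F_r^*$ takes at most two values, and $r\leq3$. If $r=2$, then $\lambda=0$. If $r=3$, then every move is conjugate in ${\rm P\Gamma L}_2(9)$ to $x\mapsto\pm x^{-3}$. Hence $G\leq{\rm P\Sigma L}_2(9)$, and Proposition~\ref{p:twograph} applies.
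\end{proof}

\begin{Lem}
$G$ is not in one of the last five rows of Table~\ref{tab}.
\end{Lem}

\begin{proof}
The pair $(n,\lambda)$ would be $(11,3)$, $(12,3)$, $(22,7)$, $(22,6)$, $(23,7)$ or $(24,7)$. Only $(22,6)$ and $(12,3)$ satisfy \eqref{e:div}.

Let $(n,\lambda)=(22,6)$. A move extends to an involution in $M_{24}$ that interchanges the two additional points and fixes an octad pointwise. On the other sixteen points it is a translation of the affine space whose hyperplanes are the octads they contain. So any three of its $2$-cycles lie in an octad that is a union of four $2$-cycles. Consequently a line $\{a,b,c,d\}$ lies in a block $\{a,b,c,d,u,v\}$ of the Steiner system $S(3,6,22)$, and $[a,b]$ interchanges $u$ and $v$. The block is unique, so $[a,c]$ also interchanges $u$ and $v$. Then $\{a,u,v\}$ lies in two lines, a contradiction.

Let $(n,\lambda)=(12,3)$, so that $G\leq M_{12}$. (This case is also excluded by a computer enumeration reported in \cite{GR}.) In $M_{12}$, the pointwise stabilizer of a $4$-set $F$ is a quaternion group, regular on the other eight points. So the $2$-cycles of its involution are the pairs that complete $F$ to a hexad of $S(5,6,12)$. Taking complements, we see that any three $2$-cycles of a move form a hexad.

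Let $\{a,b,c\}$ be free. The hexads containing it induce an affine plane on the remaining nine points. Each of $[a,b]$ and $[a,c]$ acts on this plane as a reflection: it fixes an axis pointwise, and moves the other points along lines of a single direction. For $x$ on neither axis, put $y=x^{[a,b]}$ and $z=x^{[a,c]}$. Then $(a,x)$, $(b,y)$ and $(c,z)$ are cycles of $[a,x]$, so $y\neq z$ and $\{x,y,z\}$ is a line of the plane. Thus the two reflections have the same direction. Their axes are disjoint, since otherwise the line in that direction through a common point would contain an $x$ with $y=z$. So $[a,b][a,c]$ acts as a translation on the plane and as a $3$-cycle on $\{a,b,c\}$. All translations are induced by the pointwise stabilizer of $\{a,b,c\}$. Hence $M_{12}$ contains a $3$-cycle, which is false.
\end{proof}

\subsection{The case $n=2\lambda+2$}\label{ss:sqs}
We show that this case does not occur. The moves $[a,b]$ with $a\neq b$ have no fixed points, $n$ is even, and $3\nmid n$ by \eqref{e:div}. By Table~\ref{tab}, either $G\leq\AGL_d(2)$, or the socle of $G$ is $\Sp_{2m}(2)$, $M_{22}$, or $\PSL_d(q)$ with $d$ even and $q$ odd. Note that \eqref{e:sym} now extends to
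\begin{equation}\label{e:sym2}
x^{[a,b]}=b^{[a,x]}\qquad\text{for all }a,b,x\in\Omega.
\end{equation}

\begin{Lem}
The socle of $G$ is not $M_{22}$ or $\PSL_d(q)$.
\end{Lem}

\begin{proof}
In the first case, $[a,b]$ preserves one of the five blocks of $S(3,6,22)$ through $a$ and $b$, and acts on it as $(a,b)(c,d)(u,v)$, say. Then $[a,c]$ preserves $\{a,b,c,d\}$, hence the block, and so it also interchanges $u$ and $v$. This contradicts supersimplicity.

In the second case, the moves lie in $\PGL_d(q)$. If $d=2$, then for distinct $a,b,c$ the commutator of $[a,b]$ and $[a,c]$ fixes four points and is trivial. So the moves at $a$ generate a transitive elementary abelian $2$-subgroup of $\PGL_2(q)$. This gives $n\leq4$, a contradiction.

Let $d\geq4$. The move $[a,b]$ is induced by a linear map whose square is a non-square scalar. This map makes $\F_q^d$ into an $\F_{q^2}$-space of dimension at least $2$. Let $c$ be a third point on the projective line through $a$ and $b$. By \eqref{e:sym2}, the points $x$, $x^{[a,b]}$, $x^{[a,c]}$ are the images of $a,b,c$ under $[a,x]$, so they lie on a projective line. Thus a linear map inducing $[a,c]$ preserves every $1$-dimensional $\F_{q^2}$-subspace, and is an $\F_{q^2}$-scalar. The cyclic group $\F_{q^2}^*/\F_q^*$ has only one involution, so $[a,c]=[a,b]$, a contradiction.
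\end{proof}

In the two remaining cases, $\Omega$ spans an $\F_2G$-module $U$ and lies in a hyperplane of $U$ that does not contain $0$. In the affine case $\Omega$ is the whole hyperplane, and in the symplectic case $U$ is a space of quadratic forms. Put
\[
M(a,b):=[a,b]+1\in{\rm End}(U),
\]
so that $M(a,b)^2=0$ and $M(a,a)=0$. By \eqref{e:sym2}, if $b_1+b_2+b_3+b_4=0$ with $b_i\in\Omega$, then $\sum_iM(a,b_i)=0$. In particular, when $a+b+c\in\Omega$,
\begin{equation}\label{e:comm}
M(a,a+b+c)=M(a,b)+M(a,c),\quad\text{and $M(a,b)$ commutes with $M(a,c)$,}
\end{equation}
the second assertion following from the first by squaring.

\begin{Lem}
$G$ is not $\Sp_{2m}(2)$ acting on quadratic forms.
\end{Lem}

\begin{proof}
Fix $a$, write $M_b=M(a,b)$, and put $K(b,c)=M_bM_c+M_cM_b$. Let $\Gamma_a$ be the graph belonging to the design $\De^\pm$ on $\Omega$. By \eqref{e:comm}, $K(b,c)=0$ when $b,c$ are adjacent. If $c,c'$ are adjacent non-neighbours of $b$, then $a+c+c'$ is adjacent to $b$, and so $K(b,c)=K(b,c')$ by \eqref{e:comm}. By Lemma~\ref{l:srg}, $K(b,c)$ takes a single value $K$ on non-adjacent pairs.

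Now $M_bK=M_bM_cM_b=KM_b$, so $K$ commutes with every $[a,b]$. Also $aK=b^{[a,c]}+c^{[a,b]}=0$. Hence $K$ annihilates $\Omega$, and $K=0$. So the moves at $a$ generate a transitive elementary abelian $2$-group. But $n$ is not a power of $2$.
\end{proof}

For the affine case we imitate the proof of Engel's theorem, with the help of the following standard type of argument.

\begin{Lem}\label{l:lie}
Let $\mathfrak L$ be a Lie algebra of endomorphisms of a finite-dimensional space. If $\mathfrak L=\mathfrak A+\mathfrak B$, where $\mathfrak A$ and $\mathfrak B$ are subalgebras that act nilpotently, then $\mathfrak L$ acts nilpotently.
\end{Lem}

\begin{proof}
Let $W$ be a composition factor for $\mathfrak L$, and choose $0\neq w\in W$ with $w\mathfrak A=0$. By the Poincar\'e--Birkhoff--Witt theorem, any non-empty product of elements of $\mathfrak L$ is a linear combination of non-empty products of elements of $\mathfrak A$ followed by elements of $\mathfrak B$. Since $w$ generates $W$, we get $W\mathfrak L\subseteq W\mathfrak B\neq W$. Hence $W\mathfrak L=0$.
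\end{proof}

\begin{Lem}
If $G\leq\AGL_d(2)$, then $G$ is a $2$-group, and so it is not $2$-transitive.
\end{Lem}

\begin{proof}
Here $M(a,b)$ is affine in each variable, as is $t(a,b,c):=c^{[a,b]}$. By \eqref{e:comm} the moves at $a$ commute. (Thus $\De$ is semi-Boolean in the sense of Guelzow \cite{Gue}.) They therefore form a regular group, so $[a,b][a,c]=[a,t(a,b,c)]$, that is,
\begin{equation}\label{e:prod}
M(a,b)M(a,c)=M(a,b)+M(a,c)+M(a,t(a,b,c)).
\end{equation}

Call an affine subspace $S\subseteq\Omega$ \emph{closed} if $t(S,S,S)\subseteq S$. For such $S$, let $\mathfrak L_S$ be the span of the $M(a,b)$ with $a,b\in S$. For $a,b,c,e\in S$, equation \eqref{e:prod} gives, modulo $\mathfrak L_S$,
\[
0\equiv M(a+b+c,b)\,M(a+b+c,e)\equiv M(a,b)M(c,e)+M(c,b)M(a,e).
\]
Since $M$ is symmetric, $M(a,b)M(c,e)$ is therefore invariant modulo $\mathfrak L_S$ under all permutations of $a,b,c,e$. In particular $\mathfrak L_S$ is a Lie algebra.

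Choose a closed $S$, maximal subject to $\mathfrak L_S$ acting nilpotently on $U$; single points have this property. Suppose that $S\neq\Omega$. The linear span $\langle S\rangle$ is $\mathfrak L_S$-invariant, so some $p\in U\setminus\langle S\rangle$ has $p\mathfrak L_S\subseteq\langle S\rangle$. Adding a point of $S$ if necessary, we may take $p\in\Omega$. Let $S'$ be the affine span of $S$ and $p$. For $a,b\in S$ we have $t(a,b,p)=p+pM(a,b)\in S'$ and $t(a,p,p)=a$, while $t(p,p,p)=p$. So $S'$ is closed. Moreover $\mathfrak L_{S'}=\mathfrak L_S+\mathfrak A$, where $\mathfrak A$ is spanned by the operators $M(p,b)$ with $b\in S$. These commute and have square zero. Lemma~\ref{l:lie} now contradicts the maximality of $S$.

Thus $\mathfrak L_\Omega$ acts nilpotently, so $G$ stabilizes a complete flag in $U$ and is a $2$-group.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
We have shown that $G$ is $2$-transitive, and contains $\Alt(n)$ unless $\De$ is as in Example~\ref{ex:quad} or~\ref{ex:tri}. In those examples $\L_\infty(\De)$ is the group stated there, by the cited results and Proposition~\ref{p:agl}, and so it equals $G$. Each move has sign $(-1)^{\lambda+1}$. This proves Theorem A and Theorem B(a).

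If $G\geq\Alt(n)$ and $\L_\infty(\De)$ is a group, then $|\pi_\infty(\De)|=|G|/n$, so $\pi_\infty(\De)\geq\Alt(n-1)$. Conversely, suppose that $\pi_\infty(\De)\geq\Alt(n-1)$. If $\lambda$ is odd, all moves are even and $\L_\infty(\De)=\Alt(n)$ by counting. If $\lambda$ is even, then $[\infty,a,b,\infty]$ is odd for distinct $\infty,a,b$, and $\L_\infty(\De)=\Sym(n)$.
\end{proof}

\subsection{Intransitive hole-stabilizers}
The next result shows that the hypothesis of Theorems A and B cannot be dropped. It also answers \cite[Question 2.4]{survey}, which asks for infinitely many non-Boolean designs with intransitive hole-stabilizer.

\begin{Prop}\label{p:wild}
Let $K$ be a non-abelian finite simple group, $R$ a faithful irreducible $\F_2K$-module, and $A=R\rtimes K$. For all large $s$, there is a Steiner quadruple system whose Conway groupoid is the imprimitive group $A\wr C_2^s$ of degree $2^s|R|$.
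\end{Prop}

\begin{proof}
Let $\Delta=\F_{2^s}$, with primitive element $\zeta$. Start with the Boolean system on $\Delta\times R$, whose lines are the $4$-subsets with sum zero. We refer to $\{i\}\times R$ as fibre $i$. Each of the following replacements again gives a Steiner quadruple system.
\begin{itemize}
\item[(i)] Given distinct $i,j,k,l\in\Delta$ with sum zero and $\gamma\in A$, replace the lines meeting these four fibres by the sets $\{(i,x_i),(j,x_j),(k,x_k),(l,x_l)\}$ with $x_i+x_j+x_k=x_l^\gamma$.
\item[(ii)] Given distinct $i,j\in\Delta$ and $\alpha\in K$, replace the lines with two points in each of these fibres by the sets $\{(i,x),(i,x'),(j,y),(j,y')\}$ with $(x+x')^\alpha=y+y'\neq0$.
\end{itemize}
For each $v\in\Delta\setminus\{0\}$, $w\in\{\zeta v,\zeta^2v\}$ and $\gamma\in A$, make a replacement (i) on a quadruple $(i,i+v+w,i+v,i+w)$. Each non-zero element of $\Delta$ occurs as a difference in at most $6|A|$ of these quadruples. So, for large $s$, we can choose the elements $i$ greedily so that the quadruples avoid $0$ and no two share a pair. For each $\alpha\in K$, make a replacement (ii) on a new pair that avoids $0$ and lies in none of the quadruples.

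All moves of the resulting design $\De$ lie in $A\wr\Delta$. With $\infty=(0,0)$, each $[\infty,a]$ is translation by $a$. Consider $[\infty,(i,0),(j,0),\infty]$. For a replacement (i), it acts as $\gamma^{-1}$ on fibre $v$, as $\gamma$ on fibre $w$, and trivially elsewhere. Since $A$ is perfect, commutators between the elements with $w=\zeta v$ and those with $w=\zeta^2v$ generate $A$ acting on fibre $v$ alone. For a replacement (ii), it acts as $\alpha$ on fibre $0$. Hence $\pi_\infty(\De)$ is the full stabilizer of $\infty$ in $A\wr\Delta$, and $\L_\infty(\De)=A\wr\Delta$.
\end{proof}

\section{Proof of Theorem C}\label{s:C}

\subsection{Primitive groups}
Write $\fpr(g)$ for the proportion of points fixed by a permutation $g$. In this subsection $H\leq\Sym(X)$ runs through a sequence of groups with $|X|\to\infty$, and we suppress the index. A \emph{sparse relation} is a sequence of reflexive, symmetric, $H$-invariant relations $\sim$ on $X$ of valency $o(|X|)$.

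\begin{Def}
The sequence is \emph{rigid} if it has a sparse relation such that, for each $\eta>0$, eventually every $g\in H$ with $\fpr(g)\geq\eta$ satisfies $x\sim x^g$ for all $x$.

It is \emph{split} if it has a sparse relation, finite sets $U,V$, subsets $E\subseteq U\times V$ of density bounded away from $0$, and maps $\theta:E\to X$ with fibres of equal size, such that $\theta(e)\sim\theta(e')$ whenever $e$ and $e'$ agree in a coordinate.
\end{Def}

If $\max_{g\neq1}\fpr(g)\to0$, then the sequence is rigid, with equality as the relation.

\begin{Lem}\label{l:types}
A sequence of primitive groups with $|X|\to\infty$, none containing $\Alt(X)$, has a subsequence that is rigid, or split, or linear over a fixed field.
\end{Lem}

\begin{proof}
We use the O'Nan--Scott theorem \cite[Chapter 4]{DM} and the classification of finite simple groups, and pass to subsequences freely.

\emph{Affine groups.} In $\AGL_d(p)$ we have $\fpr(g)\leq1/p$ for $g\neq1$. So we may assume that $p$ is fixed or that the sequence is rigid.

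\emph{Product actions.} Let $H\leq\Sym(M)\wr\Sym(r)$ act on $M^r$, with $|M|\geq5$ and $r\geq2$. Put $j=\lfloor r/2\rfloor$, and relate two tuples if they agree in at least $j$ places. This relation has density at most $2(4/|M|)^j\to0$. The identification of $M^j\times M^{r-j}$ with $X$ shows that the sequence is split.

\emph{Diagonal actions.} Let the socle be $T^k$. If $k\geq3$, put $j=\lfloor(k-1)/2\rfloor$, and relate two cosets of the diagonal if they have representatives that agree in $j+1$ places. The density is at most $4(4/|T|)^j\to0$. Taking representatives with first entry $1$ identifies $X$ with $T^j\times T^{k-1-j}$, and the sequence is split.

If $k=2$, then $X=T$, and an element fixing $1$ has the form $x\mapsto x^\alpha$ or $x\mapsto(x^\alpha)^{-1}$ with $\alpha\in{\rm Aut}(T)$. A non-trivial map of the first kind fixes a proper subgroup, which has order $o(|T|)$. A map of the second kind either squares to such a map or has $\alpha^2=1$. In the latter case its fixed points satisfy $(x\alpha)^2=1$ in $Y=T\rtimes\langle\alpha\rangle$. By the Frobenius--Schur formula there are at most $\sqrt{k(Y)|Y|}=o(|T|)$ of them, where $k(Y)$ is the number of conjugacy classes. So the sequence is rigid.

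\emph{Socle $\Alt(m)$.} Suppose first that $X$ consists of $k$-sets, with $2\leq k\leq m/5$. Put $j=\lfloor k/2\rfloor$, and relate two sets if they share at least $j$ elements. The density is at most $2(4k/m)^j\to0$. For orderings $u,v$ of the $m$ letters, let $\theta(u,v)$ consist of the first $j$ letters of $u$ and the first $k-j$ other letters of $v$. This shows that the sequence is split.

Next let $X$ consist of $k$-sets with $m/5<k<m/2$, or of partitions into $b$ equal parts. Relate two elements if a permutation moving at most $\sqrt m$ letters maps one to the other. This is sparse, since $|X|$ grows at least exponentially in $m$. If $g$ moves more than $\sqrt m$ letters, choose $j$ disjoint pairs $\{i,i^g\}$, with $j$ fixed. A fixed $k$-set separates none of them, so $\fpr(g)\leq(17/25)^j+o(1)$. A fixed partition with $b=2$ separates all or none, so $\fpr(g)\leq2^{1-j}+o(1)$. If $b\geq3$, the probability that a partition separates $i$ from $i^g$, and that $g$ maps the part of $i$ onto the part of $i^g$, is $o(1)$. So $\fpr(g)\leq3^{-j}+o(1)$. As $j$ is arbitrary, the sequence is rigid.

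Otherwise the point stabilizer $K$ is primitive on the $m$ letters, and by Jordan's theorem its minimal degree eventually exceeds $12$. Any $g\neq1$ has at least $m-2$ distinct conjugates by $3$-cycles. Two of these differ on at most $12$ letters, so at most one lies in $K$. Averaging over the class of $g$ gives $\fpr(g)=|g^H\cap K|/|g^H|\leq1/(m-2)$, and the sequence is rigid.

\emph{Socle of Lie type over $\F_q$.} If $q\to\infty$, then $\max_{g\neq1}\fpr(g)\to0$ by Liebeck and Saxl \cite[Theorem 1]{LSa}. So let $q$ be fixed and $H$ classical, with natural module $W$ of dimension $d\to\infty$. For non-subspace actions, Liebeck and Shalev \cite{LSh} give $\fpr(g)<|g^H|^{-c_0}$ for $g$ of prime order, with $c_0>0$ absolute, and the sequence is rigid. The actions on $1$-spaces, hyperplanes and quadratic forms are linear. What remains is an orbit of $k$-spaces with $2\leq k\leq d/2$ or, for $\PSL_d(q)$, an orbit of pairs consisting of a $k$-space and a $(d-k)$-space with $1\leq k<d/2$.

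If $k\to\infty$, the fixed point ratios of non-trivial collineations on $k$-spaces tend to $0$, by Guralnick and Kantor \cite[Propositions 3.1, 3.15 and 3.16]{GK}. A polarity fixes a vanishing proportion of the $d/2$-spaces, and a pair that it fixes is determined by either member. So the sequence is rigid.

If $k$ is fixed, the sequence is split. For $k$-spaces, let $E\subseteq W\times W^{k-1}$ be the set of ordered bases of members of $X$, and relate spaces that meet non-trivially. For pairs, let $E=X$, inside the product of the two Grassmannians, and relate pairs with a common member. In both cases $E$ has density bounded away from $0$, because $q$ and $k$ are fixed.
\end{proof}

\subsection{Passing to a limit}
Suppose that Theorem C fails for some $\varepsilon$. By Lemma~\ref{l:types}, there is a sequence of designs with $n\to\infty$ and $\mu/n\to\delta>0$ whose hole-stabilizers form a rigid or split sequence. Take an ultraproduct along a non-principal ultrafilter, keeping the same notation. Each finite product of $\Omega$, $U$ and $V$ carries the Loeb measure obtained from normalized counting measure, and Fubini's theorem holds for these measures; see \cite{ES}. Every set $N(a,b)$ has measure $\delta$.

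Use $[\infty,a]$ to transport $\sim$ to a relation $\sim_a$ on $\Omega\setminus\{a\}$. Since $\sim$ is $\pi_\infty(\De)$-invariant, \emph{each move $[a,b]$ carries $\sim_a$ to $\sim_b$}. Every $\sim_a$-neighbourhood is a null set.

Say that $x$ and $z$ are \emph{twins at $a$} if $N(a,x)$ and $N(a,z)$ differ by a null set, and let $T(a,x)$ be the set of twins of $x$ at $a$. We shall prove the following statement, and then show that it is impossible:
\begin{equation}\label{e:star}
T(a,x)\setminus N(a,x)\text{ has positive measure for almost all }(a,x).\tag{$*$}
\end{equation}

\begin{Lem}
If the sequence is rigid, then \eqref{e:star} holds.
\end{Lem}

\begin{proof}
Fix $x\neq z$. The permutation $k_a=[x,a,z]$ fixes $P_a=N(a,x)\cap N(a,z)$ pointwise. Let $A$ be the set of $a$ for which $P_a$ is not null. By Fubini's theorem, for almost every $a\in A$ the set of $a'$ with $P_a\cap P_{a'}$ not null has positive measure. For such $a'$, the element $k_ak_{a'}^{-1}$ of $\pi_x(\De)$ fixes a set of positive measure. Rigidity gives
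\[
c^{k_a}\sim_zc^{k_{a'}}\qquad\text{for all }c\neq x.
\]
If $c\in N(a,x)\setminus N(a,z)$ and $c\neq z$, then $c^{k_a}=a^{[z,c]}$ by \eqref{e:sym}. If $c=z\in N(a,x)$, then $c^{k_a}=a$. In either case, for given $a'$ and $c$, the displayed relation confines $a$ to a null set. So, for almost every $a\in A$, the set $N(a,x)\setminus N(a,z)$ is null and $z\notin N(a,x)$. That is, $z\in T(a,x)\setminus N(a,x)$.

Finally, for any $a\neq x$, the average over $z$ of the measure of $N(a,x)\cap N(a,z)$ is $\delta^2>0$. This gives \eqref{e:star}.
\end{proof}

\begin{Lem}
If the sequence is split, then \eqref{e:star} holds.
\end{Lem}

\begin{proof}
Fix a point $e$.

\medskip\noindent
\emph{Claim. If $x,y,z$ are distinct and $x\sim_ey\sim_ez$, then $z\in T(a,x)\setminus N(a,x)$ for almost every $a$ such that $x,y,z\in N(a,e)$.}

For such $a$, the move $[e,a]$ fixes $x,y,z$, so $x\sim_ay\sim_az$. If $b\in N(a,x)\setminus N(a,y)$ and $b\neq y$, then applying $[a,b]$ gives $x\sim_ba^{[b,y]}$. For given $b$, this confines $a$ to a null set. So $x$ and $y$ are twins at almost every such $a$, and so are $y$ and $z$. If $z\in N(a,x)$, then applying $[a,x]$ gives $a\sim_xy^{[a,x]}\sim_xz$. The middle term is $y$ or $a^{[x,y]}$, and in both cases $a$ is confined to a null set. This proves the claim.

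\medskip
Transport $\theta$ to $\Omega\setminus\{e\}$, and put $F_a=\theta^{-1}(N(a,e))$. For almost every $(u,v)\in F_a$, the set of $(u',v')$ with $(u,v'),(u',v')\in F_a$ has positive measure, by Fubini's theorem. Put
\[
x=\theta(u,v),\qquad y=\theta(u,v'),\qquad z=\theta(u',v'),
\]
so that $x\sim_ey\sim_ez$. A measurable subset of $\Omega$ is null if and only if its preimage under $\theta$ is null. So almost always $x\not\sim_ez$, and then $x,y,z$ are distinct. The claim now shows that $T(a,x)\setminus N(a,x)$ has positive measure for almost every $(a,x)$ with $x\in N(a,e)$. As $e$ was arbitrary, and each $N(a,x)$ has measure $\delta$, we obtain \eqref{e:star}.
\end{proof}

\begin{proof}[Proof of Theorem C]
It remains to derive a contradiction from \eqref{e:star}. For almost every $e$, almost every point lies in one of countably many twin classes at $e$ of positive measure. Let $T=T(e,x)$ be such a class. For almost all $(z,z')\in T^2$, the triple $\{e,z,z'\}$ is free if and only if $z'\in N(e,x)$, and also if and only if $z\in N(e,x)$. So $T\cap N(e,x)$ is null or has full measure in $T$, and \eqref{e:star} forces the former. Therefore
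\begin{equation}\label{e:null}
\text{the free triples $(e,x,z)$ in which $x,z$ are twins at $e$ form a null set.}
\end{equation}

Choose $e,x,y_1,\dots,y_s$ independently and uniformly from $\Omega$. Almost surely the set $\bigcap_jT(y_j,x)$ has positive measure; choose $z$ uniformly from it. The joint distribution is absolutely continuous with respect to the uniform one. Given $e$ and the $y_j$, each of $x$ and $z$ is uniformly distributed. Since $e$ is independent of $(x,z)$, the triple $\{e,x,z\}$ is free with probability $\delta$. By \eqref{e:null},
\[
\Pr(x,z\text{ are not twins at }e)\geq\delta\qquad\text{for every }s.
\]

On the other hand, $x$ and $z$ are twins at each $y_j$. So almost surely no $y_j$ lies in $N(e,x)\triangle N(e,z)$. Given $e$ and $\eta>0$, choose finitely many twin classes at $e$ of total measure at least $1-\eta$, with representatives $x_1,\dots,x_t$. With probability tending to $1$ as $s\to\infty$, each set $N(e,x_k)\triangle N(e,x_l)$ with $k\neq l$ contains some $y_j$. On that event, almost surely $x$ and $z$ do not lie in two different chosen classes. So, given $e$, the probability that they are not twins at $e$ is at most $2\eta+o(1)$. By dominated convergence, the displayed probability tends to $0$ as $s\to\infty$. This contradiction completes the proof.
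\end{proof}

\end{document}
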